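\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\diag}{diag}

\title{Crystalline liftability of large irregular weights}
\author{Claude}
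\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an odd prime $p$ and an unramified $p$-adic field $K$. Wiersema showed that, for two-dimensional mod $p$ representations of $G_K$, crystalline liftability in a small irregular weight is equivalent to crystalline liftability in two explicit regular weights. We drop the smallness hypothesis and determine exactly which weights satisfy this equivalence. We then show that other regular weights detect irregular liftability in a second range of large weights. For every $K\neq\Q_p$ we give a weight just outside that range which no set of regular weights detects. The proofs use trees of mod $p$ Wach lattices and a character formula for crystalline cycles on the Emerton--Gee stack.
\end{abstract}

\tableofcontents

\section{Introduction}

The weight part of Serre's conjecture \cite{Se} asks for the weights of the modular forms giving rise to a given mod $p$ Galois representation. For Hilbert modular forms of regular weight, Buzzard, Diamond and Jarvis \cite{BDJ} conjectured an answer. By work of Gee, Liu and Savitt \cite{GLS}, their answer can be phrased in terms of crystalline lifts. Diamond and Sasaki \cite{DS} proposed that crystalline lifts also govern forms of partial weight one. There the Hodge--Tate weights coincide at some embeddings, and the weight is called irregular. One would like to read off liftability in an irregular weight from liftability in regular weights.

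Let $p$ be odd and let $K/\Q_p$ be unramified of degree $f$. Partial Hasse invariants and partial Theta operators attach two regular weights $(k',l')$ and $(k^\Theta,l^\Theta)$ to an irregular weight $(k,l)$ with $k\neq(1,\dots,1)$; see Section~\ref{s:statements}. Consider the following assertion.
\begin{itemize}
\item[$(*)$] A representation $\rho:G_K\to\GL_2(\Fpb)$ has a crystalline lift of weight $(k,l)$ exactly when it has crystalline lifts of both weights $(k',l')$ and $(k^\Theta,l^\Theta)$.
\end{itemize}
Wiersema \cite[Theorem 4.9]{Wi} proved $(*)$ when all $k_j\le p$ and no pair $(k_j,k_{j+1})$ equals $(2,1)$, extending the quadratic case \cite[Lemma 11.2.6]{DS}. For $p\ge7$, Kansal, Levin and Savitt \cite[Theorems 1.5 and 1.7]{KLS} recover this and treat the pattern $(2,1)$. They show, even scheme-theoretically, that every weight with all $k_j\le p+1$ is detected by some set of regular weights. They also observe that $(*)$ fails for $k=(p+1,1)$. A ramified quadratic analogue appears in \cite{DS2}. All of these results assume $k_j\le p+1$.

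Our first theorem decides $(*)$ for every weight. Call a maximal run of consecutive embeddings with $k_j\ge2$ a \emph{segment}.

\begin{theorem}[Theorem \ref{mainA}]\label{introA}
Let $(k,l)$ be any irregular weight with $k\ne(1,\dots,1)$. Then $(*)$ holds if and only if, for every segment $(i+1,\dots,i+m)$, the integer
\[
\sum_{s=1}^m(k_{i+s}-1)\,p^{m-s}
\]
is prime to $p$ and at most $p+p^2+\dots+p^m$.
\end{theorem}

All weights with $k_j\le p$ satisfy the condition, but it allows an entry as large as $p^m$ on a segment of length $m$. For instance, $(*)$ holds for $k=(1,2,k_3)$ with $k_3\ge2$ precisely when $k_3\le p^2$ and $k_3\not\equiv1 \pmod p$.

When $(*)$ fails, one may try other regular weights. We say that a set of regular weights \emph{detects} $(k,l)$ if a representation has a crystalline lift of weight $(k,l)$ exactly when it has a crystalline lift of each weight in the set. If $k_j\ge2$, let $t_j\ge0$ be the number of consecutive entries $1$ immediately preceding $k_j$.

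\begin{theorem}[Theorem \ref{mainB}]\label{introB}
Let $(k,l)$ be irregular with $k\neq(1,\dots,1)$.
\begin{enumerate}
\item If $k_j\le(p-1)p^{t_j}+1$ whenever $k_j\ge2$, then an explicit set of at most four regular weights detects $(k,l)$.
\item If $k=(1,\dots,1,(p-1)p^{f-1}+2)$, then no set of regular weights detects $(k,l)$.
\end{enumerate}
\end{theorem}

For $f=2$ and $k=(1,k_2)$, assertion $(*)$ therefore holds exactly for $k_2\le p$. Detection by regular weights holds for $k_2\le p^2-p+1$ and fails at $k_2=p^2-p+2$. We do not classify all the weights that some set of regular weights detects. Our statements concern $\Fpb$-points, and we do not treat $p=2$ or ramified $K$.

We now describe the method. In large weights, reducible and induced lifts no longer suffice. We work instead with $\Gamma$-stable lattices in the $(\varphi,\Gamma)$-module of $\rho$. These form trees on which Frobenius multiplies distances by $p$. The two regular lifts give two nearby systems of lattices, and intersecting them gives a system of irregular shape. To lift it in the prescribed weight we determine the irreducible components of the crystalline locus, by a Hilbert series computation at split representations. The failure of $(*)$ comes from a dimension count.

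Several tools adapt ideas from elsewhere. Our stability condition, and the congruence in Lemma~\ref{upper}, are elementary counterparts of the $\mu_p$-equivariance of Bhatt, Gee and Kisin \cite{BGK}. Lemma~\ref{carry} is a local analogue of division by partial Hasse invariants as in \cite{DK}. Lemma~\ref{flat} is in the spirit of the structure theorem of \cite{GLS}. The Hilbert series argument is a form of equivariant localisation, which Feng and Le Hung \cite{FLH} applied to Breuil--M\'ezard cycles. The use of the Emerton--Gee stack for irregular weights follows \cite{BBH,KLS}.

\subsubsection*{Outline of paper}
Section 2 sets up the lattices, and Section 3 relates them to crystalline lifts. Section 4 defines the regular weights and restates the main results. Sections 5 and 6 prove that the condition in Theorem~\ref{introA} is sufficient and necessary, respectively. Section 7 proves Theorem~\ref{introB}. Two auxiliary results are kept in the appendix.

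\subsection*{Notation}
Throughout, $p$ is odd and $K/\Q_p$ is unramified of degree $f\ge2$. We index the embeddings $\tau_j$ by $\Sigma=\Z/f\Z$, so that the fundamental characters satisfy $\omega_{j+1}^p=\omega_j$. The mod $p$ cyclotomic character is $\omega$. Coefficients lie in a finite extension $L/\Q_p$, enlarged when needed, with integers $\cO$, uniformiser $\varpi$ and residue field $\F$.

\subsubsection*{$p$-adic Hodge theory}
We give the cyclotomic character Hodge--Tate weight $1$. For each $(a_j)\in\Z^\Sigma$ there is a crystalline character with these weights, unique up to unramified twist. Its reduction is $\prod_j\omega_j^{a_j}$ on inertia.

For integers $a\ge b$ put $\gap(a,b)=a-b$ and $|(a,b)|=a+b$. We write $(a',b')\le(a,b)$ if $(a,b)-(a',b')\in\Z_{\ge0}(1,-1)$, and $\{a,b\}$ for a pair whose order is unspecified. A \emph{Hodge type} is a tuple $\lambda=(\lambda_j)_{j\in\Sigma}$ of such pairs. An index is \emph{regular} if its gap is positive. The type is \emph{regular} if all indices are, \emph{$p$-bounded} if all gaps are at most $p$, and \emph{Steinberg} if all gaps equal $p$. The weight $(k,l)$ corresponds to $\lambda_j=(k_j+l_j-1,l_j)$.

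\section{Wach modules and Galois representations}

\subsection{Background on Wach modules}
We use the Lubin--Tate coordinate $Y$ on the formal multiplicative group for which $\varphi(Y)=pY+Y^p$. Put
\[
u=Y^{p-1},\qquad q=u+p,\qquad S=\cO[[u]],
\]
so that $\varphi(u)=uq^{p-1}$. Let $\gamma=1+p\in\Gamma=\Z_p^\times$ and $\nabla=(1-\gamma)/u$. Then
\[
\nabla(gv)=\nabla(g)v+\gamma(g)\nabla(v),\qquad \nabla\varphi=q^{p-1}\varphi\nabla .
\]
By Lemma~\ref{gamma}, $\gamma(u)=u+uq\eta$ with $\eta\equiv-1 \bmod (p,u)$, and modulo $p$ we have
\begin{equation}\label{nabla}
\nabla(u^m)=mu^m+O(u^{m+1}),\qquad \nabla(u^{p-1})=-u^{p-1}+u^p+O(u^{p+1}).
\end{equation}

We pass to invariants under $\mu_{p-1}\subset\Gamma$, which loses no information, and decompose along the embeddings. The $(\varphi,\Gamma)$-module of $\rho:G_K\to\GL_2(\F)$ then becomes a collection of two-dimensional $\F((u))$-spaces $D_j$. They carry semilinear actions of $\gamma$, and there are $\gamma$-equivariant identifications $\varphi^*D_{j-1}=D_j$. With the components suitably numbered, the covariant theory of Wach modules reads as follows.

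\begin{theorem}[{\cite[\S III]{Be}}]
Galois stable $\cO$-lattices in two-dimensional crystalline representations correspond to collections $(N_j)_{j\in\Sigma}$ of free rank two $S$-modules, with semilinear actions of $\gamma$ that are trivial modulo $u$, and with $\gamma$-equivariant identifications $\varphi^*N_{j-1}[1/q]=N_j[1/q]$. The reduction has $D_j=(N_j/\varpi)[1/u]$. The Hodge type at $j$ is $(a,b)$ if $N_j$ has elementary divisors $q^a,q^b$ relative to $\varphi^*N_{j-1}$ over $S_{(q)}$.
\end{theorem}

The same holds in rank one, compatibly with twisting.

\subsection{Stable lattices}
For $\F[[u]]$-lattices $x,z\subset D_j$, write $\inv(x,z)=(a,b)$ if $z$ has elementary divisors $u^a,u^b$ relative to $x$. Put $[x:z]=a+b$ and $d(x,z)=a-b$. Homothety classes of lattices are the vertices of a tree with distance $d$. The neighbours of $x$ are the lattices $\langle v\rangle+ux$, where $v\in x\setminus ux$ and $\langle v\rangle=\F[[u]]v$. Replacing $z$ by a sublattice of index one adds $(1,0)$ or $(0,1)$ to $\inv(x,z)$. We write $\varphi x\subset D_{j+1}$ for the span of $\varphi(x)$, so that $\inv(\varphi x,\varphi z)=p\inv(x,z)$.

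\begin{definition}
A lattice $x$ is \emph{stable} if $\nabla x\subset x$. Its \emph{residue} is then the pair of eigenvalues of $\nabla$ on $x/ux$. A \emph{chain} for $\rho$ is a tuple of stable lattices $x_j\subset D_j$. Its \emph{shape} is the Hodge type $(\inv(\varphi x_{j-1},x_j))_j$.
\end{definition}

In rank one, a chain with $x_j=u^{a_j}\varphi x_{j-1}$ belongs to a character equal to $\prod_j\omega_j^{a_j}$ on inertia. Indeed, twisting reduces to $a_j=0$, where the character is unramified.

\begin{lemma}\label{basic}
Let $x$ be stable.
\begin{enumerate}
\item The stable vertices form a subtree. The lattice $\varphi x$ is stable, and $\nabla$ vanishes on $\varphi x/u\varphi x$.
\item The neighbour $y=\langle v\rangle+ux$ is stable if and only if $v$ is an eigenvector of $\nabla$ modulo $u$. Its residue is then obtained from that of $x$ by adding $1$ to the eigenvalue on $x/y$.
\item If $z$ is stable and $\inv(\varphi x,z)=(a,b)$, then $z$ has residue $\{a,b\} \bmod p$. If $p\nmid a-b$, then $z$ has exactly two stable neighbours, one nearer to $\varphi x$ and one further from it.
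\end{enumerate}
\end{lemma}

\begin{proof}
Stability is preserved by sums and intersections. It is also preserved by multiplication by $u$, which adds $1$ to $\nabla$ modulo $u$. The path from $x$ to $z$ consists of lattices $z+u^sx$, and $\nabla\varphi=u^{p-1}\varphi\nabla$. This gives (1). For (2), use the sequence $0\to ux/uy\to y/uy\to y/ux\to0$.

In (3) we may take $b=0$. Put $z_s=z+u^s\varphi x$. For $s<a$, the operator $\nabla$ acts by $s$ on $z_s/z_{s+1}\cong u^s(z_0/z_1)$. So $z_s$ has residue $\{s,0\}$ for $s\le a$, by induction. The last claim follows from (1) and (2).
\end{proof}

Let $x,\tilde x$ be chains for $\rho$ of shapes $\nu,\tilde\nu$. Put $\epsilon_j=[x_j:\tilde x_j]$ and $\delta_j=d(x_j,\tilde x_j)$. Then $\delta_j\equiv\epsilon_j \pmod 2$, and
\begin{equation}\label{compare}
\epsilon_j-p\epsilon_{j-1}=|\tilde\nu_j|-|\nu_j|,\qquad
\delta_j\ge p\delta_{j-1}-\gap\nu_j-\gap\tilde\nu_j .
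\end{equation}
The first system determines the $\epsilon_j$ uniquely.

\subsection{Straight lattices}

\begin{definition}
Let $x\subset D_{j-n}$ be stable, with $n\ge1$, and put $Q=p^n$. A lattice in $D_j$ is \emph{straight over $x$} if it is homothetic to
\begin{equation}\label{straight}
\langle\varphi^n(v)+u^{Q-Q/p}\varphi^n(\nabla v)\rangle+u^r\varphi^nx
\end{equation}
for some $v\in x\setminus ux$ and $0\le r\le Q$.
\end{definition}

This lattice depends only on $r$ and the line spanned by $v$ in $x/ux$. The term involving $\nabla v$ may be omitted if $r\le Q-Q/p$, or if $v$ is an eigenvector modulo $u$. Straightness is unaffected by twisting.

\begin{lemma}\label{carry}
Let $x\subset D_{j-1}$ and $z\subset D_j$ be stable, with $\inv(\varphi x,z)=(a,b)$. If $a-b\le p$, then $z$ is straight over $x$. If $a-b>p$, there is a stable $y\subset x$ of index one with $\inv(\varphi y,z)=(a-p,b)$.
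\end{lemma}

\begin{proof}
Take $(a,b)=(r,0)$ with $r>0$. Choose a basis $e_1,e_2$ of $x$ such that $z=\langle\varphi e_1+h\varphi e_2\rangle+u^r\varphi x$ with $h\in u\F[[u]]$. Let $c\in\F$ be the coefficient of $e_2$ in $\nabla e_1$ modulo $u$. Applying $\nabla$ to $\varphi e_1+h\varphi e_2$, stability of $z$ gives
\[
\nabla h+cu^{p-1}\equiv0 \pmod{(u^r,\ u^{p-1}h,\ u^{2p-1})}.
\]
By \eqref{nabla}, $h$ is divisible by $u^{\min(r,p-1)}$. This settles $r<p$.

For $r\ge p$, write $h=h_0u^{p-1}+O(u^p)$. As $2p-2\ge p+1$, we obtain
\[
(c-h_0)u^{p-1}+h_0u^p\equiv0\pmod{u^{\min(r,p+1)}}.
\]
If $r=p$, then $h_0=c$, which is \eqref{straight} with $v=e_1$. If $r>p$, then $h_0=c=0$, and $y=\langle e_1\rangle+ux$ has the required properties.
\end{proof}

\begin{lemma}\label{flat}
Let $Q=p^n$ with $n\ge1$, and let $G=1-uC$ with $C\in M_2(S)$. There is a matrix
\[
P(G)=1+u^{Q-Q/p}C(0)+pP'
\]
with $\varphi^n(G)\gamma(P(G))\equiv P(G)\pmod{q^Q}$. Here $P'$ is a polynomial in $u$ of degree less than $Q$, whose coefficients are universal polynomials over $\Z_p$ in the coefficients of $C$.
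\end{lemma}

\begin{proof}
Put $w=u/p$. Let $\cD\subset L[[u]]$ be the ring of series $\sum c_mw^m/m!$ with $c_m\in\cO$, and let $\cD_m$ be the ideal of series of order at least $m$. We have $\gamma(w)=w(1+p\kappa)$ with $\kappa=(1+w)\eta\in\cD^\times$. Since $p$ is odd, $(1+p\kappa)^m=1+pm\kappa_m$ with $\kappa_m\in\cD^\times$. Hence
\[
\nabla(w^m/m!)=-\kappa_m\,w^{m-1}/(m-1)! .
\]
Let $\gamma$ act on $\cD^2$ through $G$. Then $\nabla$ maps $(\cD_m/\cD_{m+1})^2$ isomorphically to $(\cD_{m-1}/\cD_m)^2$, by a scalar in $\Z_p^\times$. We can therefore solve $G\gamma(\tilde P)=\tilde P$ recursively, with $\tilde P=\sum P_mw^m/m!$ and $P_0=1$. The $P_m$ are universal integral polynomials, and $P_1=\eta(0)^{-1}C(0)$.

Apply the $\gamma$-equivariant map $\varphi^n:L[[u]]\to(S/q^Q)[1/p]$, under which $u$ becomes nilpotent. From $\varphi(u)=q^p-pq^{p-1}$ and $\varphi(q)\equiv q^p \pmod p$, induction gives
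\[
\varphi^n(u)\equiv q^Q-pq^{Q-Q/p}\pmod{p^2}.
\]
So $\varphi^n(w)=-q^{Q-Q/p}+p\beta$ for some $\beta\in\Z_p[[u]]/q^Q$, and the first term has square zero. It follows that $\varphi^n(w)^m/m!\in p\,\Z_p[[u]]/q^Q$ for $m\ge2$. Take for $P(G)$ the representative of $\varphi^n(\tilde P)$ of degree less than $Q$.
\end{proof}

\section{Reductions of crystalline representations}

We use the following facts about the reduced Emerton--Gee stack $\cX$ of rank two.

\begin{theorem}\label{EG}
\begin{enumerate}
\item The special fibre of the crystalline stack of type $\lambda$ is equidimensional, of dimension the number of regular indices of $\lambda$. Its versal rings are the reductions $R^\lambda/\varpi$ of the crystalline lifting rings. The $\Fpb$-points of its support $\cX(\lambda)\subset\cX$ are the representations having a crystalline lift of type $\lambda$.
\item The stack $\cX$ has dimension $f$, and is the union of the $\cX(\sigma)$ with $\sigma$ regular and $p$-bounded.
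\item If $\sigma$ is $p$-bounded and not Steinberg, then $\cX(\sigma)$ is irreducible. If $\sigma=(b_j+p,b_j)_j$, then $\cX(\sigma)$ has two components, one of which is $\cX(\sigma^0)$ for $\sigma^0=(b_j+1,b_j)_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[\S4.8]{EG} for (1). For the rest see \cite[Theorems 1.2.1 and 8.6.2]{EG}, \cite{CEGS} and \cite[Corollary 4.19]{BBH}.
\end{proof}

We write $Z(\lambda)$ for the cycle of the special fibre in (1).

\subsection{Chains and crystalline lifts}

\begin{lemma}\label{upper}
If $\rho\in\cX(\lambda)$, then $\rho$ has a chain whose shape $\nu$ satisfies $\nu_j\le\lambda_j$, and $\nu_j\equiv\lambda_j \pmod p$ as unordered pairs, for all $j$. In particular $\nu_j=\lambda_j$ if $\gap\lambda_j\le p$.
\end{lemma}

\begin{proof}
Take $x_j=N_j/\varpi$ for the Wach module of a lift. After twisting, $\lambda_j=(r,0)$. We have $N_j=N_j[1/p]\cap N_j[1/q]$. So $N_j\subset\varphi^*N_{j-1}$, with determinant $q^r$ up to a unit, and hence $\nu_j\le\lambda_j$.

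The operator $\nabla$ vanishes on $\varphi^*N_{j-1}/q$. It acts on $q^mS/q^{m+1}S$ by a scalar congruent to $m$ modulo $p$. The proof of Lemma~\ref{basic}(3), carried out over $S_{(q)}$, shows that its eigenvalues on $N_j/q$ are congruent to $r$ and $0$. They reduce to the residue of $x_j$, which is $\nu_j \bmod p$.
\end{proof}

\begin{proposition}\label{lift}
Let $\Omega\subset\Sigma$ be non-empty and contain the regular indices of $\lambda$. For $j\in\Omega$, let $n_j\ge1$ be minimal with $j-n_j\in\Omega$. Suppose that $\gap\lambda_j\le p^{n_j}$ for all $j\in\Omega$, with at least one strict inequality. Then $\rho\in\cX(\lambda)$ if and only if $\rho$ has a chain of shape $\lambda$ in which $x_j$ is straight over $x_{j-n_j}$ for all $j\in\Omega$.
\end{proposition}

\begin{proof}
Twist so that $\lambda_j=(r_j,0)$. For a given $j\in\Omega$, abbreviate $r=r_j$, $n=n_j$ and $Q=p^n$.

Let $N$ be the Wach module of a lift, and put $N'=(\varphi^n)^*N_{j-n}$. Then $q^rN'\subset N_j\subset N'$, and we may assume $r>0$. Let $\gamma$ have matrix $G$ in a basis $e$ of $N_{j-n}$. The basis $\varphi^n(e)P(G)$ of $N'$ is $\gamma$-invariant modulo $q^r$. Over the local ring $(S/q^r)[1/p]$, the image of $N_j$ is a $\gamma$-stable direct summand of rank one. The $\gamma$-invariants of this ring are $L$, because $\gamma$ acts on $q^m/q^{m+1}$ by $(1-p\eta(-p))^m$. So the summand is spanned by a primitive $\cO$-linear combination of the invariant basis. Since $N_j=N_j[1/p]\cap N_j[1/q]$, this vector and $q^rN'$ generate $N_j$. Reduction modulo $\varpi$ gives \eqref{straight}.

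For the converse we construct Wach modules. For each $j\in\Omega$, fix any $g_j\in\GL_2(\cO)$ and $B_j\in\GL_2(S)$. For $G\in1+uM_2(S)$ put
\[
A_j(G)=P(G)\,g_j\diag(q^r,1)B_j,\qquad
\Psi_j(G)=A_j(G)^{-1}\varphi^n(G)\,\gamma(A_j(G)).
\]
The matrix $H(G)=P(G)^{-1}\varphi^n(G)\gamma(P(G))$ is $1$ modulo $u$ and modulo $q^Q$, hence modulo $uq^Q$. Thus $\Psi_j(G)\in1+uM_2(S)$. Consider the equations
\begin{equation}\label{fixed}
G_j=\Psi_j(G_{j-n_j})\qquad(j\in\Omega).
\end{equation}
A solution defines a Wach module of type $\lambda$. For $j\in\Omega$, the module $N_j$ has basis $e_j=\varphi^n(e_{j-n})A_j(G_{j-n})$, on which $\gamma$ acts by $G_j$. For $i\notin\Omega$ we put $N_i=\varphi^*N_{i-1}$.

Suppose that $G\equiv G'$ modulo $\varpi^a(\varpi,u^s)$, where $a\ge0$ and $s\ge1$. By Lemma~\ref{flat}, $P(G)\equiv P(G')$ modulo $\varpi^a$, and modulo $\varpi^{a+1}$ if $s\ge2$. So $(H(G)-H(G'))/\varpi^a$ is integral. Its reduction is divisible by $u^{Q+1}$, and by $u^{sQ}$ if $s\ge2$. Therefore
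\[
\Psi_j(G)\equiv\Psi_j(G') \pmod{\varpi^a(\varpi,u^{s'})},\qquad s'=\max(Q+1,sQ)-r.
\]
Here $s'\ge s$, strictly if $r<Q$. The composite of the $\Psi_j$ around $\Omega$ is thus a $u$-adic contraction on the lifts modulo $\varpi^{a+1}$ of any fixed point modulo $\varpi^a$. It follows that \eqref{fixed} has a unique solution modulo each power of $\varpi$, and so over $S$.

Given a chain as in the statement, choose bases of its lattices. Choose $g_j$ whose second column lifts the vector $v \bmod u$ of \eqref{straight}. Choose $B_j$ so that $A_j$ reduces to the change of basis from $\varphi^nx_{j-n}$ to $x_j$. The matrices of $\gamma$ on the chain solve \eqref{fixed} modulo $\varpi$. By uniqueness, the Wach module just constructed reduces to the chain.
\end{proof}

\begin{corollary}\label{bounded}
If $\sigma$ is $p$-bounded, then $\rho\in\cX(\sigma)$ if and only if $\rho$ has a chain of shape $\sigma$.
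\end{corollary}

\begin{proof}
Apply Lemmas~\ref{upper} and \ref{carry}, and Proposition~\ref{lift} with $\Omega=\Sigma$. It remains to lift a chain of Steinberg shape, and we may twist so that all $\sigma_j=(p,0)$. Let $v_j\in x_{j-1}$ define $x_j$ as in \eqref{straight}.

Suppose some $v_j$ is an eigenvector modulo $u$. Then $y_{j-1}=\langle v_j\rangle+ux_{j-1}$ is stable and $x_j=\varphi y_{j-1}$. So $\nabla$ vanishes on $x_j/ux_j$, and $v_{j+1}$ is an eigenvector too. Going around $\Sigma$ gives a chain $y$ of shape $\sigma^0$. Hence $\rho\in\cX(\sigma^0)\subset\cX(\sigma)$.

Suppose no $v_j$ is an eigenvector. The map $u^p\varphi:x_{j-1}/u\to x_j/u$ has kernel spanned by $v_j$, and its image is an eigenline. So $u^p\varphi$ is not nilpotent modulo $u$. Its unit root part is a rank one $(\varphi,\Gamma)$-submodule, with a chain of shape $(p,\dots,p)$, and the quotient has a chain of shape $0$. Thus $\rho$ is an extension of an unramified character by an unramified twist of $\omega$. Every such extension has a crystalline lift of type $\sigma$ \cite[Lemma 9.4]{GLS}.
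\end{proof}

\subsection{A character formula}
For $\lambda=(a_j,b_j)_j$, define the following element of the group ring of characters $I_K\to\Fpb^\times$:
\[
\ch(\lambda)=\prod_{a_j>b_j}\bigl([\omega_j^{a_j}]-[\omega_j^{b_j}]\bigr)\prod_{a_j=b_j}[\omega_j^{a_j}].
\]

\begin{proposition}\label{character}
Let $\lambda$ run over finitely many Hodge types, each with $n$ regular indices, and let $c_\lambda\in\Q$. If $\sum c_\lambda Z(\lambda)=0$, then $\sum c_\lambda\ch(\lambda)=0$.
\end{proposition}

\begin{proof}
Fix characters $\chi_1,\chi_2:G_K\to\F^\times$. For a set $J$ of regular indices of $\lambda$, let $\psi_1$ be a crystalline character with weights $a_j$ on $J$ and $b_j$ elsewhere. Let $\psi_2$ have the complementary weights. Call $J$ \emph{admissible} if $\psi_i$ reduces to $\chi_i$ on inertia for $i=1,2$. It suffices to prove
\begin{equation}\label{count}
\sum_\lambda c_\lambda\sum_{J\text{ admissible}}(-1)^{n-|J|}=0.
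\end{equation}
After an unramified twist of $\chi_1$, we may assume $\chi_1/\chi_2\notin\{1,\omega^{\pm1}\}$.

\emph{Step 1: a grading.} The lifting ring $R$ of $\chi_1\oplus\chi_2$ is formally smooth. Write $R=\cO[[t,\xi,\zeta]]$. Here the tuples $t$, $\xi$ and $\zeta$ consist of diagonal, upper right and lower left entries, respectively, of the universal lift minus the Teichm\"uller lift. Give them degrees $0$, $1$ and $-1$. Conjugation by $\diag(z,1)$ acts by $z^m$ in degree $m$.

Let $A\subset R$ be the direct sum of the homogeneous parts. Its degree zero part $A_0$ is complete local Noetherian, $A=A_0[\xi,\zeta]$, and $R$ is the $(\xi,\zeta)$-adic completion of $A$. All graded primes of $A$ lie in one graded maximal ideal, at which we measure dimensions.

The ring $R^\lambda$ is reduced and $\cO$-flat. Its set of $\overline\Z_p$-points is stable under conjugation by $\diag(z,1)$ for all units $z$. So its ideal contains the homogeneous parts of its elements, and $R^\lambda=A^\lambda\otimes_AR$ for a graded quotient $A^\lambda$ of $A$. By versality (see \cite[\S8.3]{EG}) and faithful flatness, the $(n+4)$-dimensional cycles of the rings $A^\lambda/\varpi$ satisfy the given relation.

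\emph{Step 2: the split locus.} The quotient $A^\lambda/(\xi,\zeta)$ of $\cO[[t]]$ parametrises diagonal lifts. The components of its generic fibre are the families of unramified twists of $(\psi_1,\psi_2)$, one for each admissible $J$. They are cut out by primes $\fP_J\subset\cO[[t]]$ with quotient $\cO[[t_1,t_2]]$. The prime $\fp=(\fP_J,\varpi)$ does not depend on $J$: it cuts out the unramified twists of $(\chi_1,\chi_2)$ in characteristic $p$.

We claim that the special fibre is supported on $V(\fp)$. Each Artinian quotient of $R^\lambda/\varpi$ carries a $p$-torsion quotient of a lattice in a crystalline representation with weights in a fixed interval. By \cite[Theorem 1.1]{CL}, one upper ramification subgroup acts trivially on all such quotients. By class field theory, the two diagonal characters then have finite image on inertia. Over a domain of characteristic $p$, they must therefore equal $\chi_1$ and $\chi_2$ on inertia. This proves the claim.

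\emph{Step 3: Hilbert series.} Let $\mathfrak q$ be a prime of $\cO[[t]]$. Let $W$ be a finitely generated graded $A$-module such that $(W/(\xi,\zeta)W)_{\mathfrak q}$ has finite length. Using Koszul homology, and writing $\ell$ for length, put
\[
F_{\mathfrak q}(W)=\frac{\sum_{i,m}(-1)^i\,\ell\bigl(H_i(\xi,\zeta;W)_{m,\mathfrak q}\bigr)\,T^m}{(1-T)^{\#\xi}(1-T^{-1})^{\#\zeta}}\in\Q(T).
\]
This is additive in $W$, and a shift of the grading multiplies it by a power of $T$. It equals $\ell(W_{\mathfrak q})$ if $W$ is concentrated in degree $0$.

Suppose $W$ is a module over some $A^\lambda/\varpi$. We claim that $(1-T)^{\dim W-2}F_\fp(W)$ has no pole at $T=1$. We may assume that $W$ is the quotient of $A$ by a graded prime. If some coordinate $\alpha$ among the $\xi,\zeta$ is non-zero in $W$, then $(1-T^{\pm1})F_\fp(W)=F_\fp(W/\alpha)$, and we use induction on the dimension. Otherwise $W$ is a quotient of $\cO[[t]]/\fp$ by Step 2. Then $F_\fp(W)$ is $1$ if $\dim W=2$, and $0$ if $\dim W<2$.

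So the value of $(1-T)^{n+2}F_\fp(A^\lambda/\varpi)$ at $T=1$ is a linear function of the cycle of $A^\lambda/\varpi$.

\emph{Step 4: evaluation.} Let $H$ be a finite $\cO[[t]]_\fp$-module supported on $\fp$ and the $\fP_J$. Since $\varpi$ generates $\fp$ modulo each $\fP_J$, we have $\ell(H/\varpi)-\ell(H[\varpi])=\sum_J\ell(H_{\fP_J})$. As $A^\lambda$ is $\cO$-flat, the long exact sequence of Koszul homology gives
\[
F_\fp(A^\lambda/\varpi)=\sum_{J\text{ admissible}}F_{\fP_J}(A^\lambda).
\]

Take a point $\psi_1\oplus\psi_2$ of $V(\fP_J)$ in characteristic zero. By \cite[Theorem 3.3.8]{Ki}, $A^\lambda$ is regular there, with tangent space the crystalline cocycles of the adjoint representation. By the Bloch--Kato formula, the crystalline cocycles of a crystalline character form a space of dimension one more than its number of positive weights. So the cotangent space has dimensions $2$, $|J|+1$ and $n-|J|+1$ in degrees $0$, $1$ and $-1$. Locally at this point, suitable $|J|+1$ of the $\xi$ and $n-|J|+1$ of the $\zeta$ therefore form a regular sequence generating $(\fP_J,\xi,\zeta)$. Hence
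\[
F_{\fP_J}(A^\lambda)=(1-T)^{-|J|-1}(1-T^{-1})^{|J|-n-1}.
\]
Multiplying by $(1-T)^{n+2}$ and setting $T=1$ gives $-(-1)^{n-|J|}$. This proves \eqref{count}.
\end{proof}

\subsection{Restricted Hodge types}
Let $V$ be the standard representation of the algebraic group $\GL_2$ over $\F$. Put $V(a,b)=\det^b\otimes\Sym^{a-b-1}V$, with $\Sym^{-1}=0$, and denote Frobenius twists by a superscript $(s)$. Suppose $a-b=pc+\beta$ with $c\ge0$ and $1\le\beta\le p$. Comparing characters gives
\begin{align}
[V(a,b)]&=[(\Sym^cV)^{(1)}\otimes V(b+\beta,b)]+[(\Sym^{c-1}V)^{(1)}\otimes V(b+p,b+\beta)],\label{digits}\\
[V(a,b)\otimes\Sym^eV]&=\sum_{s=0}^{\min(e,\,a-b-1)}[V(a+e-s,b+s)]\qquad(e\ge0).\label{CG}
\end{align}

A \emph{string} is a sequence $B=(i+1,\dots,i+m)$ in $\Sigma$ with $1\le m<f$. We write $B^-$ for $B$ without its last element, and put
\[
\lambda_B=\sum_{s=1}^mp^{m-s}\lambda_{i+s}\in\Z^2,\qquad V_B(\lambda)=\bigotimes_{s=1}^mV(\lambda_{i+s})^{(m-s)}.
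\]

\begin{definition}
We say that $\lambda$ is \emph{restricted on $B$} if its gaps on $B$ are positive and $\gap\lambda_B\le p+\dots+p^m$. Equivalently, the gaps are positive and
\begin{equation}\label{restr}
\sum_{s=1}^m(\gap\lambda_{i+s}-1)p^{m-s}<p^m.
\end{equation}
A partition of $\Sigma$ into strings is \emph{adapted} to $\lambda$ if
\begin{itemize}
\item each part is a singleton with gap $0$, or a string on which $\lambda$ is restricted, and
\item some part is a singleton with gap $0$ or $p$.
\end{itemize}
\end{definition}

Suppose $\lambda$ is restricted on $B$. By Steinberg's tensor product theorem, each composition factor of $V_B(\lambda)$ is $V_B(\sigma)$ for some $\sigma$ with gaps in $[1,p]$ and $\sigma_B\le\lambda_B$. This $\sigma$ is unique up to \emph{rescaling}. By this we mean adding $(c,c)$ at $j$ and $(-pc,-pc)$ at $j+1$, for various $j\in B^-$. On chains, rescaling amounts to replacing $x_j$ by $u^cx_j$. It changes neither $\cX(\sigma)$ nor $\ch(\sigma)$.

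Given an adapted partition, let $\JH(\lambda)$ be the set of $p$-bounded $\sigma$, up to rescaling, such that $\sigma_j=\lambda_j$ at the irregular indices of $\lambda$, and $V_B(\sigma)$ is a composition factor of $V_B(\lambda)$ on every other part $B$.

\begin{theorem}\label{components}
If $\lambda$ has an adapted partition, then $\cX(\lambda)=\bigcup_{\sigma\in\JH(\lambda)}\cX(\sigma)$.
\end{theorem}

\begin{proof}
Call a $p$-bounded $\sigma$ a \emph{candidate} if $\sigma_B\le\lambda_B$ for all parts $B$, with equality on singletons. Up to rescaling there are finitely many.

\emph{Step 1: each $\rho\in\cX(\lambda)$ has a chain whose shape is a candidate.} Start from the chain of Lemma~\ref{upper}, of shape $\nu$, and consider a part $B=(i+1,\dots,i+m)$ with $m\ge2$. If $\gap\nu_j>p$ for some $j\in B$ other than $i+1$, replace $x_{j-1}$ by the lattice $y$ of Lemma~\ref{carry}. This affects the shape only on $B$. It does not increase $\nu_B$, and it lowers the sum of the gaps. So we reach gaps $g_1,\dots,g_m$ on $B$ with $g_2,\dots,g_m\le p$ and
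\[
\sum_s(g_s-p)p^{-s}\le0.
\]

Suppose $g_1>p$. The terms after the $s$-th sum to more than $-\frac32p^{-s}$. On the other hand, the gaps $(p+1,1,\dots,1)$ in the first $s$ places contribute $p^{-s}$. So the gaps must begin $(p+1,1,\dots,1,0)$, possibly with no ones.

If $\gap\nu_j>0=\gap\nu_{j+1}$, we may replace $x_j$ by its superlattice of index one in the direction of $\varphi x_{j-1}$. This subtracts $(1,0)$ from $\nu_j$ and adds $(p,0)$ to $\nu_{j+1}$. Doing so from right to left turns $(p+1,1,\dots,1,0)$ into $(p,\dots,p)$, and preserves $\nu_B$. The shape is now $p$-bounded on $B$.

By Corollary~\ref{bounded} and Theorem~\ref{EG}(1), every component of $\cX(\lambda)$ is thus a component of $\cX(\sigma)$ for some candidate $\sigma$ with the same regular indices as $\lambda$. Let $\mathcal C$ be the set of these candidates, up to rescaling.

\emph{Step 2: the $\ch(\sigma)$, for $\sigma\in\mathcal C$, are linearly independent.} Number $\Sigma$ as $1,\dots,f$ so that $\{f\}$ is a part with gap $0$ or $p$. Twist so that $\lambda_f$ is $(0,0)$ or $(p,0)$. Put
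\[
w(\sigma)=\sum_{j=1}^fp^{f-1-j}\sigma_j\in\Z^2.
\]
Then $\ch(\sigma)$ is a monic Laurent polynomial in $[\omega_{f-1}]$, whose extreme exponents are the entries of $w(\sigma)$. We have $w(\sigma)\le w(\lambda)$ and
\[
\gap w(\lambda)\le1+p+\dots+p^{f-1}<p^f-1.
\]
So distinct exponents occurring here give distinct characters. Two elements of $\mathcal C$ have different gaps, and at the last index where the gaps differ they are incongruent modulo $p$. Since $|w(\sigma)|$ is constant, the polynomials have distinct degrees.

\emph{Step 3.} Let $m_\sigma$ be the product of the multiplicities of the $V_B(\sigma)$ in the $V_B(\lambda)$. The Weyl character formula gives $\ch(\lambda)=\sum_{\mathcal C}m_\sigma\ch(\sigma)$.

Suppose $\mathcal C$ contains no Steinberg type, as is the case when $\lambda$ is irregular. By Step 1 and Theorem~\ref{EG}(3), $Z(\lambda)=\sum_{\mathcal C}c_\sigma Z(\sigma)$ for some rational $c_\sigma$. Proposition~\ref{character} and Step 2 give $c_\sigma=m_\sigma$, which proves the theorem.

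Otherwise $\mathcal C$ contains exactly one Steinberg type $\sigma$. Restrictedness forces $\sigma_B=\lambda_B$ for all $B$, so $\sigma\in\JH(\lambda)$. The expression for $Z(\lambda)$ may now need a further multiple of $Z(\sigma^0)$. Since $\ch(\sigma^0)=\ch(\sigma)$, the coefficients of the other elements of $\mathcal C$ are determined as before. This proves the inclusion $\subset$. As $\lambda$ is regular here, the reverse inclusion follows from Proposition~\ref{global}.
\end{proof}

\section{Statements of the main results}\label{s:statements}

\subsection{The regular weights}
Fix an irregular weight $(k,l)$ with $k\ne(1,\dots,1)$. Let $e_j$ be the standard basis of $\Z^\Sigma$, and put $h_j=pe_{j+1}-e_j$ and $\theta_j=pe_{j+1}+e_j$.

\begin{definition}
Let $J_0=\{j:k_j=1\}$ and $M_0=\{j:j+1\in J_0\}$. Let $\tilde M=M_0\setminus J_0$ be the set of last elements of segments. Let $M$ be the set of $j$ with $(k_{j+1},\dots,k_{j+s})=(2,\dots,2,1)$ for some $s\ge1$. Put
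\begin{align*}
k'&=k+\sum_{j\in M}h_j, & l'&=l,\\
k^\Theta&=k+\sum_{j\in\tilde M}\theta_j+\sum_{j\in M_0\setminus\tilde M}h_j, & l^\Theta&=l-\sum_{j\in\tilde M}e_j.
\end{align*}
\end{definition}

If the pattern $(2,1)$ does not occur, then $M=M_0$ and these are the weights of \cite[Theorem 4.9]{Wi}. In general $k'$ is still Wiersema's weight, and $k^\Theta$ follows the modification illustrated in \cite[Example 4.11]{Wi}.

\subsection{The statements}
Write $\lambda$, $\lambda'$ and $\lambda^\Theta$ for the Hodge types of the three weights.

\begin{theorem}\label{mainA}
We have $\cX(\lambda)=\cX(\lambda')\cap\cX(\lambda^\Theta)$ on $\Fpb$-points if and only if
\begin{equation}\label{cond}
\text{$\lambda$ is restricted on $B$ and $p\nmid\gap\lambda_B$, for every segment $B$.}
\end{equation}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{forward}, \ref{backward} and \ref{necessary}.
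\end{proof}

\begin{theorem}\label{mainB}
If $\gap\lambda_j\le(p-1)p^{t_j}$ for all regular $j$, then $\cX(\lambda)$ is, on $\Fpb$-points, the intersection of at most four loci $\cX(\nu)$ with $\nu$ regular. If the gaps are $(0,\dots,0,(p-1)p^{f-1}+1)$, then $\cX(\lambda)$ is not an intersection of loci $\cX(\nu)$ with $\nu$ regular.
\end{theorem}

\begin{proof}
See Propositions~\ref{round} and \ref{counter}.
\end{proof}

\subsection{Notation for the weights}\label{ss:notation}
From now on we twist so that $l=0$, and put $r_j=k_j-1$. Let $E=\{j:j-1\in M\}$. This set consists of $J_0$ together with the final run of gaps $1$ in each segment. For a segment $B$ put $B'=B\setminus E$. This is an initial part of $B$, possibly empty. The last elements of the non-empty $B'$ form the set $M\setminus E$. We have
\[
\lambda'_j=\begin{cases}(r_j,0),&j\notin M\cup E,\\(r_j-1,0),&j\in M\setminus E,\\(p-1,0),&j\in J_0\cap M,\\(p,0),&\text{other }j\in E,\end{cases}
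\qquad
\lambda^\Theta_j=\begin{cases}(r_j,0),&j\notin\tilde M\cup J_0,\\(r_j,-1),&j\in\tilde M,\\(p-1,0),&j\in J_0\cap M_0,\\(p,0),&j\in J_0\setminus M_0.\end{cases}
\]

Assume \eqref{cond}. Its second half says that $p\nmid r_\mu$ for all $\mu\in\tilde M$. On a segment, the sum \eqref{restr} for $\lambda$ is therefore not $p^m-1$, so $\lambda^\Theta$ is restricted there too. Also \eqref{restr} passes to initial parts. We obtain two partitions:
\begin{itemize}
\item the segments and the singletons of $J_0$, adapted to $\lambda$ and to $\lambda^\Theta$;
\item the non-empty $B'$ and the singletons of $E$, adapted to $\lambda$ and to $\lambda'$.
\end{itemize}

\section{Matching chains}
Throughout this section we assume \eqref{cond}.

\subsection{Obtaining regular lifts}

\begin{lemma}\label{translate}
Let $\sigma,\sigma^*$ have gaps in $[1,p]$ on $B=(i+1,\dots,j)$, and suppose $V_B(\sigma)$ is a composition factor of $V_B(\sigma^*)\otimes V$. Let $x_i,\dots,x_j$ be stable lattices with shape $\sigma$ on $B$. Then there are stable lattices $x^*_i,\dots,x^*_j$ with shape $\sigma^*$ on $B$, such that $x^*_i=x_i$ and $x^*_j\supset x_j$ with index one.
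\end{lemma}

\begin{proof}
We use induction on the length of $B$. Write $\sigma^*_j=(a,b)$. By \eqref{CG} and \eqref{digits}, after rescaling $\sigma$ we are in one of two cases.

In the first case, $\sigma=\sigma^*$ on $B^-$, and $\sigma_j$ is $(a+1,b)$ or $(a,b+1)$. Keep $x_i,\dots,x_{j-1}$. If $\sigma_j=(a+1,b)$, move $x_j$ one step towards $\varphi x_{j-1}$. If $\sigma_j=(a,b+1)$, its gap lies in $[1,p-1]$, and Lemma~\ref{basic}(3) lets us move $x_j$ one step away from $\varphi x_{j-1}$.

In the second case, $a-b=p$ and $\sigma_j=(b+1,b)$. Moreover $B^-$ is non-empty, and $V_{B^-}(\sigma)$ is a composition factor of $V_{B^-}(\sigma^*)\otimes V$. Apply the inductive hypothesis to $B^-$, and put $x^*_j=u^b\varphi x_{j-1}$.
\end{proof}

\begin{proposition}\label{forward}
We have $\cX(\lambda)\subset\cX(\lambda')\cap\cX(\lambda^\Theta)$.
\end{proposition}

\begin{proof}
Let $(\lambda^*,M^*,E^*)$ be $(\lambda',M,E)$ or $(\lambda^\Theta,M_0,J_0)$, and use the corresponding partition from Section~\ref{ss:notation}. Let $\rho\in\cX(\lambda)$. By Theorem~\ref{components} and Corollary~\ref{bounded}, $\rho$ has a chain $x$ of shape $\sigma\in\JH(\lambda)$. By the same results, it suffices to construct a chain $x^*$ with shape in $\JH(\lambda^*)$. We will have $x^*_j\supset x_j$ with index one for $j\in M^*$, and we put $x^*_j=x_j$ for $j\in E^*\setminus M^*$.

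Let $B$ be a part outside $E^*$. It is preceded by an element of $E^*\setminus M^*$, and it ends in $M^*$. By \eqref{CG}, $V_B(\sigma)$ occurs in $V_B(\lambda^*)\otimes V$. So it occurs in $V_B(\sigma^*)\otimes V$ for some composition factor $V_B(\sigma^*)$ of $V_B(\lambda^*)$. Lemma~\ref{translate} defines $x^*$ on $B$.

Now let $j\in E^*$, so that $j-1\in M^*$.
\begin{itemize}
\item If $r_j=1$, put $x^*_j=\varphi x_{j-1}$. The shape at $j$ is $(p,0)$.
\item If $r_j=0$ and $j\in M^*$, let $x^*_j$ be the superlattice of $x_j=\varphi x_{j-1}$ of index one inside $\varphi x^*_{j-1}$. This is a recursive definition along each run of zeros. The shape at $j$ is $(p-1,0)$.
\item If $j\notin M^*$, then $x^*_j=\varphi x_{j-1}$, and the shape at $j$ is $(p,0)$.
\end{itemize}
In each case the shape at $j$ is $\lambda^*_j$.
\end{proof}

\subsection{Obtaining irregular lifts}

\begin{proposition}\label{backward}
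If $\rho\in\cX(\lambda')\cap\cX(\lambda^\Theta)$, then $\rho\in\cX(\lambda)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{components} and Corollary~\ref{bounded}, $\rho$ has chains $x'$ and $x''$ of shapes $\sigma'\in\JH(\lambda')$ and $\sigma''\in\JH(\lambda^\Theta)$. Put $\epsilon_j=[x'_j:x''_j]$ and $\delta_j=d(x'_j,x''_j)$. We construct a chain $y$ with shape in $\JH(\lambda)$, for the partition into segments and singletons. The same two results then finish the proof.

\emph{Step 1: the ends of the segments.} Let $\mu\in\tilde M$ and $r=r_\mu$. By \eqref{compare},
\[
(1-p^f)\epsilon_\mu=\sum_{s=1}^fp^{f-s}\bigl(|\sigma''_{\mu+s}|-|\sigma'_{\mu+s}|\bigr).
\]
In both partitions $\mu$ ends a part, so we may replace $\sigma'',\sigma'$ by $\lambda^\Theta,\lambda'$ in this sum. The vector $(|\lambda'_j|-|\lambda^\Theta_j|)_j$ equals $\sum_{j\in M\setminus M_0}h_j$, and each $h_j$ with $j\ne\mu$ contributes zero. Thus $\epsilon_\mu=0$, and $\delta_\mu$ is even.

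By \eqref{digits} and Lemma~\ref{basic}(3), the residues of $x'_\mu$ and $x''_\mu$ are $\{r-1,0\}$ and $\{r,-1\}$. These differ because $p\nmid r$, so $\delta_\mu\ge2$. We also have $\delta_j\ge p(\delta_{j-1}-2)$ for all $j$. A value $\delta_j\ge4$ would increase strictly around $\Sigma$, so $\delta_\mu=2$. A value $\delta_j\ge3$ would propagate to $\mu$. Hence $\delta_j\le2$ for all $j$.

Put $y_\mu=x'_\mu\cap x''_\mu$. It is stable and has index one in both lattices. By Lemma~\ref{basic}(2), its residue is one of $\{r,0\}$ and $\{r-1,1\}$. It is also one of $\{r,0\}$ and $\{r+1,-1\}$. As $p\nmid2r$, we have $\{r-1,1\}\neq\{r+1,-1\}$. So $y_\mu$ has residue $\{r,0\}$.

\emph{Step 2: the runs of zeros.} Let $\mu+1,\dots,i$ be the run of $J_0$ following $\mu$, and put $y_j=\varphi y_{j-1}$ along it. Suppose, for some $j$ in the run, that $x'_{j-1}$ and $x''_{j-1}$ are distinct and contain $y_{j-1}$ with index one. The path from $\varphi x'_{j-1}$ to $\varphi x''_{j-1}$ has length $2p$ and midpoint $y_j$. By Lemma~\ref{basic}(3), the tree of stable vertices can branch off this path only at its ends or at its midpoint.

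Now $x'_j$ is within distance $p$ of the first end, and $x''_j$ is within distance $p$ of the second. If either were off the path, it would branch off at its own end, and then $\delta_j\ge p+1>2$. So both lie on the path.

If $j\ne i$, both shapes at $j$ are $(p-1,0)$. Then $x'_j$ and $x''_j$ are distinct and contain $y_j$ with index one, and we continue along the run. At $j=i$ we obtain $x''_i=y_i$. We also obtain $x'_i=y_i$ if $\lambda'_i=(p,0)$. This is the case whenever the next segment has a gap greater than $1$.

\emph{Step 3: the segments.} Let $B$ be a segment with last element $\mu$, and let $i$ now be the index preceding $B$. Write $r_\mu=pc+\beta$ with $1\le\beta\le p-1$. By \eqref{digits}, the composition factors of $V_B(\lambda)$ are the $V_B(\sigma)$ of two kinds:
\begin{enumerate}
\item[(a)] $V_{B^-}(\sigma)$ occurs in $V_{B^-}(\lambda)\otimes\Sym^cV$, and $\sigma_\mu=(\beta,0)$;
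\item[(b)] $V_{B^-}(\sigma)$ occurs in $V_{B^-}(\lambda)\otimes\Sym^{c-1}V$, and $\sigma_\mu=(p,\beta)$.
\end{enumerate}

Suppose $\beta\le p-2$. After rescaling, $\sigma''$ has the same description, with last entry $(\beta,-1)$ in case (a) and $(p-1,\beta)$ in case (b). Put $y_j=x''_j$ on $B^-$, and recall that $y_i=x''_i$. The shape of $y$ on $B$ is obtained from $\sigma''$ by adding $(1,0)$ or $(0,1)$ at $\mu$. The residue of $y_\mu$ is $\{\beta,0\}$, which differs from $\{\beta+1,-1\}$. So the new entry is $(\beta,0)$ in case (a) and $(p,\beta)$ in case (b), as required.

Suppose $\beta=p-1$. Then $r_\mu\ge2$, so $B'=B$ and $y_i=x'_i$. After rescaling, $\sigma'$ has the same description, with last entry $(\beta-1,0)$ or $(p,\beta-1)$. Put $y_j=x'_j$ on $B^-$. Since $\{\beta,0\}\ne\{\beta-1,1\}$, we conclude in the same way.
\end{proof}

\section{Necessity of the condition}

For regular $\nu$, let $\overline V(\nu)=\bigotimes_jV(\nu_j)\circ\tau_j$, a representation of $\GL_2(\F_{p^f})$. Write $\tilde\nu\prec\nu$ if every composition factor of $\overline V(\tilde\nu)$ occurs in $\overline V(\nu)$. By \eqref{digits} and \eqref{CG}, the following two changes together produce a type $\tilde\nu\prec\nu$.
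\begin{itemize}
\item At $j$, replace $(b+pc+\beta,b)$ by $(b+\beta,b)$, where $1\le\beta\le p$. Alternatively, replace $(pc+p,-1)$ by $(p-1,0)$.
\item At $j-1$, add $(c-s,s)$, where $0\le s\le\min(c,\gap\nu_{j-1}-1)$.
\end{itemize}
We call this \emph{passing $c$} from $j$ to $j-1$. We take $s=0$ unless stated otherwise.

\begin{proposition}\label{necessary}
If \eqref{cond} fails, then $\cX(\lambda')\cap\cX(\lambda^\Theta)$ has larger dimension than $\cX(\lambda)$.
\end{proposition}

\begin{proof}
For non-zero $r\in\Z_{\ge0}^\Sigma$, write $\lambda(r)$, $\lambda'(r)$ and $\lambda^\Theta(r)$ for the three types of Section~\ref{ss:notation}. They coincide when $r$ has no zeros.

Suppose there is an index $j$ with $r_j>p$, or with $(r_j,r_{j+1})=(p,0)$. We modify $r$ in two stages.
\begin{enumerate}
\item If $p\mid r_j$ and $r_{j+1}=0$, lower $r_j$ by one and replace the following run of zeros by $(p-1,\dots,p-1,p)$.
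\item Write $r_j=pc+\beta$ with $1\le\beta\le p$. Replace $r_j$ by $\beta$ and add $c$ to $r_{j-1}$. If $c>0$ and $r_{j-1}$ was zero, repeat this stage at $j-1$.
\end{enumerate}

We claim that the new $\lambda^\Theta(r)$ is $\prec$ the old one. Pass $c$ from $j$ to $j-1$, using the alternative replacement if stage (1) was applied. This suffices if $c=0$ or $r_{j-1}>0$. Otherwise the entry at $j-1$ becomes $(p+c,0)$. Write $c=pc'+\beta'$ with $1\le\beta'\le p$, and pass $c'+1$ to $j-2$. This leaves $(\beta',0)$ at $j-1$. If $r_{j-2}=0$, the entry $(p-1,0)$ there becomes $(p+c',0)$. That is the required entry if $c'=0$, and otherwise we repeat. If we reach an index $\mu$ with $r_\mu>0$, we take $s=1$, which turns $(r_\mu,-1)$ into $(r_\mu+c',0)$. This proves the claim.

The modification preserves $\prod_j\omega_j^{r_j}$. It lowers the number of zeros, or else keeps that number and lowers $\sum r_j$. So the process ends at some $\tilde r$ with entries at most $p$ and without the pattern $(p,0)$. Such an $\tilde r$ either has no zeros or satisfies \eqref{cond}. A modification that fills no zero preserves $\lambda_B$ for every segment $B$. As $r$ does not satisfy \eqref{cond}, $\tilde r$ has fewer zeros than $r$. Hence
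\[
\dim\cX(\lambda(\tilde r))>\dim\cX(\lambda).
\]

The type $\lambda^\Theta(\tilde r)$ is $p$-bounded. Propositions~\ref{forward} and \ref{global} give
\[
\cX(\lambda(\tilde r))\subset\cX(\lambda^\Theta(\tilde r))\subset\cX(\lambda^\Theta),\qquad \cX(\lambda(\tilde r))\subset\cX(\lambda'(\tilde r)).
\]
Repeated passing turns $\lambda'$ into a regular $p$-bounded type $\sigma\prec\lambda'$ with second entries zero, and $\cX(\sigma)\subset\cX(\lambda')$. The gap vectors of $\sigma$ and of $\lambda'(\tilde r)$ lie in $[1,p]^\Sigma$, and both define the character $\prod_j\omega_j^{r_j}$. If they are equal, we are done.

Otherwise they are $(1,\dots,1)$ and $(p,\dots,p)$ in some order. If $\tilde r$ had a zero, then $\lambda'(\tilde r)$ would have both a gap $p$ and a gap less than $p$. So $\lambda(\tilde r)=\lambda'(\tilde r)$. By Theorem~\ref{EG}(3), the intersection then contains $\cX(\lambda(1,\dots,1))$, which has dimension $f$.
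\end{proof}

\section{Other regular weights}

\subsection{Rounding down and rounding up}
Assume that $r_j\le(p-1)p^{t_j}$ for all regular $j$. Each $i\in\Sigma$ is uniquely $j-s$ with $j$ regular and $0\le s\le t_j$. Put
\[
d^-_i=\lfloor r_j/p^s\rfloor,\qquad d^+_i=\lceil r_j/p^s\rceil,\qquad
\lambda^\pm_i=\begin{cases}(d^\pm_i,0),&s=t_j,\\ \{d^\pm_i-pd^\pm_{i-1},0\},&s<t_j.\end{cases}
\]
The gaps of $\lambda^\pm$ are at most $p-1$, and they are not all zero. So each of $\lambda^\pm$ is either regular or satisfies \eqref{cond}. Together with Theorem~\ref{mainA}, the next result therefore gives the first half of Theorem~\ref{mainB}.

\begin{proposition}\label{round}
We have $\cX(\lambda)=\cX(\lambda^-)\cap\cX(\lambda^+)$ on $\Fpb$-points.
\end{proposition}

\begin{proof}
For regular $j$, put $n=t_j+1$. Apply Proposition~\ref{lift} with $\Omega$ the set of regular indices. It says that $\rho\in\cX(\lambda)$ if and only if there are stable lattices $x_j$, for $j$ regular, with
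\begin{equation}\label{plain}
x_j=\langle\varphi^nv\rangle+u^{r_j}\varphi^nx_{j-n}\quad\text{for some }v\in x_{j-n}\setminus ux_{j-n}.
\end{equation}

Given these, for $i=j-n+m$ with $1\le m\le n$, put
\[
x^\pm_i=\langle\varphi^mv\rangle+u^{d^\pm_i}\varphi^mx_{j-n}.
\]
These lattices are stable, because $\nabla\varphi^m=u^{p^m-1}\varphi^m\nabla$ and $d^\pm_i<p^m$. They form chains of shapes $\lambda^\pm$, and Corollary~\ref{bounded} applies.

Conversely, let $x^\pm$ be chains of shapes $\lambda^\pm$, taken equal if $\lambda^+=\lambda^-$. By \eqref{compare}, $[x^-_i:x^+_i]=d^+_i-d^-_i\in\{0,1\}$. The distances $\delta_i=d(x^-_i,x^+_i)$ satisfy $\delta_i-2\ge p(\delta_{i-1}-2)$. So either all $\delta_i=2$, or all $\delta_i\le1$. The first case is impossible, since some $\delta_i$ is odd when $\lambda^+\ne\lambda^-$. Thus $x^+_j=x^-_j$ at every regular $j$, and we call this lattice $x_j$.

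By Lemma~\ref{carry}, $x^+_{j-n+1}$ contains $\varphi v$ for some $v\in x_{j-n}\setminus ux_{j-n}$. All entries of $\lambda^-$ are non-negative. The entries of $\lambda^+$ at $j-n+2,\dots,j$ are non-positive. Hence
\[
\varphi^nv\in\varphi^{n-1}x^+_{j-n+1}\subset x_j\subset\varphi^nx_{j-n}.
\]
The last inclusion has index $r_j$, which gives \eqref{plain}.
\end{proof}

\subsection{A weight that regular weights do not detect}
Number $\Sigma$ as $1,\dots,f$. Let $r=(p-1)p^{f-1}+1$, and put $\lambda_f=(r,0)$ and $\lambda_j=(0,0)$ for $j\ne f$. Let $\rho_0$ be a sum of two characters with $\rho_0|_{I_K}=\omega_f\oplus\omega_1^{p-1}$.

\begin{proposition}\label{counter}
We have $\rho_0\notin\cX(\lambda)$. However, there is $\rho_1\in\cX(\lambda)$ such that $\rho_1\in\cX(\nu)$ implies $\rho_0\in\cX(\nu)$ for every regular Hodge type $\nu$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{lift} with $\Omega=\{f\}$. A point of $\cX(\lambda)$ has a stable lattice $x\subset D_f$ and a vector $v\in x\setminus ux$ with
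\[
x=\langle\varphi^fv+u^{r-1}\varphi^f\nabla v\rangle+u^r\varphi^fx.
\]
Let $\langle e\rangle$ be the intersection of $x$ with a rank one $(\varphi,\Gamma)$-submodule. If $e$ and $v$ are proportional modulo $u$, then $v$ is an eigenvector and $\langle e\rangle=\langle\varphi^fe\rangle$. Otherwise $\langle e\rangle=u^r\langle\varphi^fe\rangle$. So every subcharacter is $1$ or $\omega_f^r$ on inertia. Neither equals $\omega_f$, so $\rho_0\notin\cX(\lambda)$.

To define $\rho_1$, solve \eqref{fixed} with $B_f=1$ and with $g_f$ having second column $(1,1)$. Since $r<p^f$, the operator $\nabla$ acts on $x/ux$ by $\diag(r,0)=\diag(1,0)$. Thus $v$ is not an eigenvector. For $1\le i\le f$ put
\[
y_i=\langle\varphi^iv\rangle+u^{(p-1)p^{i-1}}\varphi^ix.
\]
Then $y_i=\varphi y_{i-1}$ for $i\ge2$, and $x\subset y_f$ has index one.

Let $\rho_1\in\cX(\nu)$ with $\nu$ regular. By Theorem~\ref{EG}, $\rho_1$ lies on a component $\mathcal Y$ of $\cX$ contained in $\cX(\nu)$, and $\mathcal Y\subset\cX(\sigma)$ for some regular $p$-bounded $\sigma$. Let $z$ be a chain for $\rho_1$ of shape $\sigma$, and put $\delta=d(x,z_f)$.

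Suppose $\delta>0$. The path from $x$ to $z_f$ starts along an eigenline, so not along $v$. The paths from $\varphi^fx$ to $\varphi^fz_f$ and to $x$ therefore start in different directions. This gives
\[
p^f\delta+r=d(\varphi^fz_f,x)\le(p+\dots+p^f)+\delta.
\]
Hence $p^f\le p^{f-1}+(p+\dots+p^{f-1})$, which is false for $p\ge3$. So $z_f$ is homothetic to $x$.

For $i\ge2$ we have $p\,d(z_{i-1},y_{i-1})\le p+d(z_i,y_i)$. Descending induction gives $d(z_i,y_i)\le1$ for all $i$. Multiplying the $z_i$ by powers of $u$ changes neither the gaps of $\sigma$ nor $\cX(\sigma)$. So we may assume that $z_i\subset y_i$ has index $\epsilon_i\in\{0,1\}$, with $z_f=x$ and $\epsilon_f=1$. Since the gaps are at most $p$, we find
\[
\sigma_i=\{\epsilon_i-p\epsilon_{i-1},0\}\qquad(2\le i\le f).
\]
Moreover, either $\sigma_1=(p-1,\epsilon_1)$, or $\epsilon_1=1$ and $\sigma_1=(p,0)$.

Now $\prod_{i=2}^f\omega_i^{\epsilon_i-p\epsilon_{i-1}}=\omega_f\omega_1^{-\epsilon_1}$ and $\omega_1^p=\omega_f$. There is therefore a sum of two crystalline characters of type $\sigma$ whose reduction on inertia is
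\[
\omega_1^{\epsilon_1}\cdot\omega_f\omega_1^{-\epsilon_1}\ \oplus\ \omega_1^{p-1}
\qquad\text{or}\qquad
\omega_1^p\ \oplus\ \omega_f\omega_1^{-1},
\]
respectively. Both equal $\rho_0|_{I_K}$, so $\rho_0\in\cX(\sigma)$. Finally, $\gap\sigma_f$ is $1$ or $p-1$, so $\sigma$ is not Steinberg. Hence $\cX(\sigma)=\mathcal Y\subset\cX(\nu)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Computations with $\gamma$}

\begin{lemma}\label{gamma}
We have $\gamma(u)=u+uq\eta$, where $\eta\in\Z_p[[u]]$ and $\eta\equiv-1 \bmod(p,u)$. The formulas \eqref{nabla} hold modulo $p$.
\end{lemma}

\begin{proof}
Let $F$ be the group law with $[p](Y)=pY+Y^p$. Its terms have degree congruent to $1$ modulo $p-1$, and its non-linear terms involve both variables. Comparing degree $p$ terms in $[p]\circ F=F([p],[p])$ gives
\[
F(X,Z)=X+Z-\frac{(X+Z)^p-X^p-Z^p}{p-p^p}+(\text{degree}\ge2p-1).
\]
Now $\gamma(Y)=F(Y,qY)\in Y(1+q+uq\Z_p[[u]])$. Raising to the power $p-1$ gives the first claim, and with it the first formula of \eqref{nabla}.

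Modulo $p$ we have $\gamma(Y)=F(Y,Y^p)=Y(1+u-u^2+O(u^3))$. As $(p-1)^2\equiv1\pmod p$ and $p\ge3$, it follows that $\gamma(u^{p-1})=u^{p-1}(1+u-u^2+O(u^3))$. This is the second formula.
\end{proof}

\subsection{Lifts of regular weight}
The following consequence of the weight part of Serre's conjecture is well known; compare \cite[\S4]{GK}.

\begin{proposition}\label{global}
Let $\nu$ and $\sigma$ be regular, with $\sigma$ $p$-bounded. If $\overline V(\sigma)$ is a composition factor of $\overline V(\nu)$, then $\cX(\sigma)\subset\cX(\nu)$.
\end{proposition}

\begin{proof}
Let $\rho\in\cX(\sigma)$. By \cite[Appendix A and \S4]{GK}, there is a CM extension $F/F^+$ and a representation $\bar r:G_F\to\GL_2(\Fpb)$, automorphic for a definite unitary group, with the following properties. The extension $F/F^+$ is unramified at finite places and split above $p$, and $[F^+:\Q]$ is even. The representation $\bar r$ is unramified outside $p$, and $\bar r(G_{F(\zeta_p)})$ is adequate. Above each place $v\mid p$ of $F^+$ there is a place $\tilde v$ with $F_{\tilde v}\cong K$ at which $\bar r$ is an unramified twist of $\rho$.

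Under these hypotheses, the main theorem of \cite{GLS} says that $\bar r$ is modular of a Serre weight exactly when its local restrictions have crystalline lifts of the corresponding Hodge types. So $\bar r$ is modular of weight $\bigotimes_v\overline V(\sigma)$.

At sufficiently small level, algebraic modular forms are an exact functor of the coefficient module. Hence $\bar r$ occurs with coefficients $\bigotimes_v\overline V(\nu)$. It therefore comes from a characteristic zero eigenform of the corresponding weight and of level prime to $p$. The Galois representation of this form is crystalline of type $\nu$ at $\tilde v$, and an unramified twist of this restriction lifts $\rho$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBH} R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin, D.~Savitt and H.~Wiersema, Irregular loci in the Emerton--Gee stack for $\GL_2$, \emph{J. Reine Angew. Math.} (2024), 9--46.
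\bibitem{Be} L.~Berger, Limites de repr\'esentations cristallines, \emph{Compos. Math.} 140 (2004).
\bibitem{BGK} B.~Bhatt, T.~Gee and M.~Kisin, Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance, arXiv:2607.08660.
\bibitem{BDJ} K.~Buzzard, F.~Diamond and F.~Jarvis, On Serre's conjecture for mod $\ell$ Galois representations over totally real fields, \emph{Duke Math. J.} 155 (2010).
\bibitem{CEGS} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, The geometric Breuil--M\'ezard conjecture for two-dimensional potentially Barsotti--Tate Galois representations, \emph{Algebra Number Theory} 19 (2025).
\bibitem{CL} X.~Caruso and T.~Liu, Some bounds for ramification of $p^n$-torsion semi-stable representations, \emph{J. Algebra} 325 (2011).
\bibitem{DK} F.~Diamond and P.~Kassaei, Minimal weights of Hilbert modular forms in characteristic $p$, \emph{Compos. Math.} 153 (2017).
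\bibitem{DS} F.~Diamond and S.~Sasaki, A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$, \emph{J. Eur. Math. Soc.} 25 (2023).
\bibitem{DS2} F.~Diamond and S.~Sasaki, On Galois representations associated to mod $p$ Hilbert modular forms, arXiv:2512.02570.
\bibitem{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, 2023.
\bibitem{FLH} T.~Feng and B.~Le Hung, Mirror symmetry and the Breuil--M\'ezard conjecture, arXiv preprint, 2023.
\bibitem{GK} T.~Gee and M.~Kisin, The Breuil--M\'ezard conjecture for potentially Barsotti--Tate representations, \emph{Forum Math. Pi} 2 (2014).
\bibitem{GLS} T.~Gee, T.~Liu and D.~Savitt, The Buzzard--Diamond--Jarvis conjecture for unitary groups, \emph{J. Amer. Math. Soc.} 27 (2014).
\bibitem{KLS} K.~Kansal, B.~Levin and D.~Savitt, Towards mod $p$ local-global compatibility for partial weight one Hilbert modular forms, arXiv:2612.24728.
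\bibitem{Ki} M.~Kisin, Potentially semi-stable deformation rings, \emph{J. Amer. Math. Soc.} 21 (2008).
\bibitem{Se} J.-P.~Serre, Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\overline{\Q}/\Q)$, \emph{Duke Math. J.} 54 (1987).
\bibitem{Wi} H.~Wiersema, Crystalline liftability of irregular weights, arXiv preprint, June 2025.
\end{thebibliography}

\end{document}
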